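# Approximating Quantitative Games under Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a quantitative sabotage game, Runner walks on a graph and pays for the units of budget he meets, while Saboteur relocates one unit per round. Brihaye, Geeraerts, Haddad, Monmege, Pérez and Renault proved that solving these games exactly is EXPTIME-complete. We show that approximating them is just as hard. On arenas with $m$ edges, it is EXPTIME-hard to tell whether a budget of $m^{\varepsilon}$ forces a positive cost or a budget of $m^{1-\varepsilon}$ does not. The worst-case cost is also EXPTIME-hard to approximate within some constant factor, even when a polynomial additive error is allowed. Hence polynomial-time approximation is impossible, without any complexity assumption. In contrast, a linear program determines the average cost up to an additive error of $2\sqrt B+1$, for every arena and every budget $B$.

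## 1 Introduction

Games on graphs are a standard tool for designing controllers that must work in a hostile environment. When the environment can damage the network itself, a natural model is the sabotage game of van Benthem [4], in which one player travels while the other deletes edges. Brihaye et al. [6] made this model quantitative and infinite in duration. In their *quantitative sabotage games* (QSGs), Saboteur owns a budget of $B$ units, which stand for the delays or failures that may be present at the same time. He moves one unit per round, and Runner pays for the units on the edges he crosses.

The main result of [6] is that comparing the value of a QSG with a threshold is EXPTIME-complete. This is a statement about exact answers: the proof uses threshold $0$ and a budget that is tight to the last unit. The designer of a railway network rarely needs such precision. He would be content to know roughly how many simultaneous failures the network tolerates, or roughly how large the worst delay can be. We ask whether such estimates can be computed efficiently.

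**Related Works & Contributions.** The original sabotage game is PSPACE-complete [18], also against a randomised Saboteur [17]. Later work considers budgets and imperfect information [19], and liveness objectives [12]. The related game of cops and robbers is EXPTIME-complete [16], and the cop number is NP-hard to approximate within some logarithmic factor [11]. Unconditional lower bounds for games with a fixed number of pebbles appear in [1, 5]. We know of no earlier study of approximation for QSGs.

We first show that the number of tolerable failures is EXPTIME-hard to approximate within $m^{1-\varepsilon}$ (Theorem 1). The exponent is optimal, since a factor $m$ is trivial. We then prove an analogue of the PCP theorem for the value (Theorem 7). Finally, we show that for the average cost a moving Saboteur is only slightly stronger than a static one (Theorem 11). Table 1 summarises these results.

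As in [6], our reductions discipline Saboteur by letting Runner escape when he deviates. Unlike those of [6], they cannot rely on a shortage of budget. They rely on a shortage of *time*, and they keep moving the simulation to fresh parts of the arena. Using many interchangeable copies to create a gap is reminiscent of [2], and our potential function is in the style of Erdős and Selfridge [10]. PCP theorems for PSPACE go back to [8]. The idea of checking consecutive encoded configurations with a PCP of proximity was used for reconfiguration problems in [13, 15].

*Table 1. Complexity of solving and approximating QSGs.*

| Cost function | Exact threshold [6] | Budget $m^{\varepsilon}$ against $m^{1-\varepsilon}$ | Approximate value |
|---|---|---|---|
| $\mathsf{Sup}$, $\mathsf{LimSup}$ | EXPTIME-complete | EXPTIME-hard | EXPTIME-hard within a constant factor plus $m^{\Omega(1)}$ |
| $\mathsf{Avg}$ | EXPTIME-complete | EXPTIME-hard | in PTIME with additive error $2\sqrt B+1$ |
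| $\mathsf{DS}_\lambda$ | EXPTIME-complete | EXPTIME-hard | not studied here |

## 2 Quantitative sabotage games

We recall the model of [6], with an empty initial distribution.

**Cost functions.** For a sequence $u=u_0u_1\cdots$ of payments, let $\mathsf{Sup}(u)=\sup_i u_i$, $\mathsf{LimSup}(u)=\limsup_i u_i$, $\mathsf{Avg}(u)=\liminf_n \frac1n\sum_{i<n}u_i$, and $\mathsf{DS}_\lambda(u)=\sum_i\lambda^iu_i$ for $0<\lambda<1$.

**Syntax.** An *arena* $A=(V,E,v_I)$ is a finite directed graph with $E\subseteq V\times V$ and an initial vertex $v_I$. Every vertex has an outgoing edge. We always write $m=|E|$. A *distribution* of a budget $B\in\mathbb N$ is a map $\delta\colon E\to\mathbb N$ of total at most $B$. We call $\delta(e)$ the *load* of $e$, and we call $e$ *empty* if its load is $0$.

**Semantics.** Initially Runner is on $v_I$ and all edges are empty. In each round, Runner crosses an outgoing edge and pays its load. Then Saboteur makes a *move*: he may remove one unit from one edge, and he may add one unit to one edge, within his budget. Both players see everything. Thus Saboteur moves exactly once after each arrival of Runner at a vertex.

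**Values.** For a cost function $f$, the value $\mathrm{Val}_f(A,B)$ is the infimum over strategies of Runner of the supremum over strategies of Saboteur of the cost of the play. These games are determined [6]. The value is non-decreasing in $B$. The *critical budget* $B^*(A)$ is the least $B$ with $\mathrm{Val}_{\mathsf{Sup}}(A,B)>0$. Since Saboteur can put a unit on every edge, $1\le B^*(A)\le m$.

We say that it is *EXPTIME-hard to distinguish* two cases if every language in EXPTIME has a polynomial-time reduction sending members to the first case and non-members to the second.

**Example.** Take two vertices and all four edges, loops included. Against budget $1$, Runner always has an empty outgoing edge. With budget $2$, Saboteur first loads the edge from Runner's vertex to the other vertex. If Runner takes the loop, Saboteur loads the loop too. Hence $B^*=2$. We will use this effect repeatedly: a vertex with two outgoing edges is safe if both are empty when Runner arrives, and unsafe otherwise.

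## 3 Approximating the budget

Our first result says that a very weak Saboteur who wins cannot be told apart from a very rich one who loses.

**Theorem 1.** *Let $0<\varepsilon\le 1/2$, and let $f$ be $\mathsf{Sup}$, $\mathsf{LimSup}$, $\mathsf{Avg}$ or $\mathsf{DS}_\lambda$. Given an arena $A$ and a budget $B\le m^{\varepsilon}$, it is EXPTIME-hard to distinguish*
$$\mathrm{Val}_f(A,B)>0\qquad\text{from}\qquad \mathrm{Val}_f(A,\lfloor m^{1-\varepsilon}\rfloor)=0 .$$

For a fixed budget, the algorithm of [6] takes time $m^{O(B)}$. The second item below shows that this dependence on $B$ is necessary, even for approximation.

**Corollary 2.** *For every $0<\varepsilon\le1/2$ there is $c>0$ such that:*

1. *no deterministic algorithm running in time $2^{O(m^{c})}$ approximates $B^*(A)$ within a factor $m^{1-\varepsilon}$;*
2. *for every sufficiently large fixed $B$, no deterministic algorithm running in time $O(m^{cB})$ distinguishes the two cases of Theorem 1.*

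The rest of this section proves these statements. We introduce a convenient hard game, explain how Runner finds unused parts of an arena, and then give the reduction.

**Sweep games.** A *sweep game* has an alphabet $\Sigma$ with $|\Sigma|\ge2$ and a blank $\sqcup\in\Sigma$, a length $N$, and a set of states $Q$ with an initial state $q_0$ and a subset $F$. Its transitions are given by tables
$$\tau_0\colon Q\times\{0,1\}^2\to Q,\qquad \tau_1,\dots,\tau_N\colon Q\times\Sigma\to Q\times\Sigma .$$
A *position* is a pair $(q,w)\in Q\times\Sigma^N$. It is *final* if $q\in F$. From a non-final position, Prover chooses a bit $\alpha$, and then Disprover chooses a bit $\beta$. The next position is $(p_N,w')$, where $p_0=\tau_0(q,\alpha,\beta)$ and $(p_i,w'_i)=\tau_i(p_{i-1},w_i)$.

The game is *positive* if Prover can force a final position from every position. He then has a memoryless strategy that does so in a bounded number of turns. It is *negative* if Disprover can avoid final positions forever from the initial position $(q_0,\sqcup^N)$.

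**Lemma 3.** *Every language in EXPTIME has a polynomial-time reduction sending members to positive sweep games and non-members to negative ones. For a language in $\mathrm{DTIME}(n^k)$ and large $n$, one can ensure $N\le c_0k$, $|\Sigma|\le 2n$, $|Q|=O(n^2)$ and running time $O(n^{c_0})$, where $c_0$ is an absolute constant.*

This is a routine encoding of alternating machines, given in Appendix A.

**Fresh names.** Fix $r=\lceil3/\varepsilon\rceil$ and an integer $d\ge16\cdot4^r$. A *name* is a word in $\{1,\dots,d\}^r$. The *successors* of $a_1\cdots a_r$ are the $d$ names that begin with $a_2\cdots a_r$. In our arenas, every edge will be *owned* by one name.

**Lemma 4.** *Let the budget be at most $d^{r-1}$. Suppose that Runner must repeatedly select a name, either freely or among the successors of the name he selected last. Suppose also that Saboteur makes at most $d/16-1$ moves between consecutive selections. Then Runner can always select a name that differs from the previous one and owns only empty edges.*

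*Proof.* For a set $Z$ of names, let $f_j(a,Z)$ be the probability that $j$ uniformly random successor steps from $a$ end in $Z$. Put
$$\Phi(a,Z)=\sum_{j=1}^r4^jf_j(a,Z).$$
For $j\le r$, the $d^j$ walks of length $j$ from $a$ have distinct ends. So adding one name to $Z$ raises $\Phi(a,Z)$ by at most $\sum_{j\ge1}(4/d)^j\le8/d$.

At a selection, let $Z$ consist of the names that own a non-empty edge, together with the previously selected name. Then $|Z|\le2d^{r-1}$, so $4^r|Z|/d^r\le1/8$. We show that Runner can always select $a\notin Z$ with $\Phi(a,Z)\le1/2$.

Suppose the selection is free. The average of $\Phi(\cdot,Z)$ over all names is at most $\frac43\cdot4^r|Z|/d^r\le1/6$. Hence at most a third of the names have potential above $1/2$. Fewer than a third lie in $Z$, so a suitable name exists.

Suppose Runner must select a successor of $a$. Since $a$ was selected, $Z$ has gained at most $d/16$ names, so now $\Phi(a,Z)\le1$. In particular $f_1(a,Z)\le1/4$. As $f_{r+1}(a,Z)=|Z|/d^r$, the average potential of the successors of $a$ is
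$$\sum_{j=1}^r4^jf_{j+1}(a,Z)\le\frac14\Phi(a,Z)+\frac18\le\frac38 .$$
At least three quarters of the successors lie outside $Z$, so one of those has potential at most $1/2$. ∎

Both of our reductions will produce arenas with $d^r\le m\le d^{r+2}$. By the choice of $r$, this gives
$$d\le m^{\varepsilon}\qquad\text{and}\qquad m^{1-\varepsilon}\le d^{r-1}.\tag{1}$$

**The arena.** Fix a sweep game. The idea is that Runner makes a threat in every round, so Saboteur never has a spare move. The units that answer these threats record the tape. If Runner later misreports the tape, he makes a threat that has already been answered, and Saboteur gains the move he needs.

There are two *hubs* $h_0,h_1$, and $v_I=h_0$. A *cell* is a vertex whose only outgoing edges, its *exits*, lead to $h_0$ and $h_1$. Each name $a$ has:

- tape cells $C(a,i,b)$, for $1\le i\le N$ and $b\in\Sigma$;
- signal cells $X(a,0)$ and $X(a,1)$;
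- a vertex $\mathit{fork}(a)$, with an edge to each signal cell;
- for each $q\in F$, a vertex $\mathit{start}(a,q)$ whose only edge leads to $h_0$.

The *control vertices* are listed below, where $a'$ ranges over the successors of $a$. Each has one *alarm* edge and one or more *continuation* edges. A private cell is used by a single control vertex and bears the same indices. We fix an order on $\Sigma$.

| Control vertex | Alarm to | Continuations to |
|---|---|---|
| $\mathit{init}(a,i)$ | $C(a,i,\sqcup)$ | $\mathit{init}(a,i+1)$, or $\mathit{start}(a,q_0)$ if $i=N$ |
| $\mathit{start}(a,q)$, $q\notin F$ | $\mathit{fork}(a)$ | $\mathit{claim}(a,q,0)$ and $\mathit{claim}(a,q,1)$ |
| $\mathit{claim}(a,q,\alpha)$ | $X(a,1-\alpha)$ | $\mathit{pick}(a,q,\alpha)$ |
| $\mathit{pick}(a,q,\alpha)$ | a private cell | $\mathit{read}(a,a',1,\tau_0(q,\alpha,\beta))$, for all $a'$ and $\beta$ |
| $\mathit{read}(a,a',i,p)$ | a private cell | for each $b$, $\mathit{check}(a,a',i,p,b,c)$ with the least $c\ne b$ |
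| $\mathit{check}(a,a',i,p,b,c)$, $c\ne b$ | $C(a,i,c)$ | the check for the next $c\ne b$; after the last one, $\mathit{write}(a,a',i,p',b')$ with $(p',b')=\tau_i(p,b)$ |
| $\mathit{write}(a,a',i,p,b)$ | $C(a',i,b)$ | $\mathit{read}(a,a',i+1,p)$, or $\mathit{start}(a',p)$ if $i=N$ |

Finally, each hub has an edge to every $\mathit{init}(a,1)$, and $a$ owns this edge. Every other edge is owned by the first name in the index of its tail.

The arena has at most $Pd^{r+1}$ edges, for some $P=O(N|Q||\Sigma|^2)$. Let $\ell=N(|\Sigma|+1)+5$ and $d=\max\{P,\,16(\ell+1),\,16\cdot4^r\}$. Then $d^r\le m\le d^{r+2}$.

**Lemma 5.** *If the sweep game is positive, there is an integer $R$ such that Saboteur, with budget $N+3$, can force a positive payment in every $R$ consecutive rounds.*

*Proof.* Call a cell *marked* if its exit to $h_0$ carries a unit. Saboteur records a word $w$, where $w_i$ is the symbol of the tape cell at the last $\mathit{init}$ or $\mathit{write}$ vertex of index $i$ that Runner visited. He answers Runner's arrivals as follows.

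- At $\mathit{start}(a,q)$ with $q\in F$, he puts a unit on the only outgoing edge.
- At $\mathit{start}(a,q)$ with $q\notin F$, he marks $X(a,\alpha)$, where $\alpha$ is Prover's choice at $(q,w)$.
- At $\mathit{fork}(a)$, he marks the other signal cell.
- At any other control vertex, he marks its cell. If that cell is already marked and there is only one continuation, he puts a unit on the continuation instead.
- At a cell, he puts a unit on the exit to $h_1$.

He never puts a second unit on an edge. He keeps marked the $N$ tape cells that record $w$ and the signal cell he chose last. At any time he needs at most two further units, for the current or the preceding vertex. All other units can be reused, so budget $N+3$ suffices.

If Runner crosses an alarm edge, he reaches a marked cell and then has to pay. The same happens, or he pays at once, if he arrives at a $\mathit{claim}$ or $\mathit{check}$ vertex whose cell is already marked.

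Consider a long stretch of rounds without payment. After boundedly many rounds, Runner is at some $\mathit{start}(a,q)$, and the cells $C(a,i,w_i)$ are marked. He must claim Prover's bit $\alpha$, because the other claim has its alarm to $X(a,\alpha)$. At $\mathit{read}(a,a',i,p)$ he must choose $b=w_i$, because any other choice leads to a check with its alarm to $C(a,i,w_i)$.

So the positions $(q,w)$ at successive $\mathit{start}$ vertices form a play consistent with Prover's strategy. After boundedly many turns $q\in F$, and Runner pays. ∎

**Lemma 6.** *If the sweep game is negative, Runner can avoid every payment against budget $d^{r-1}$.*

*Proof.* The *zone* of a control vertex consists of its alarm edge and all the edges that can follow it before a hub is reached. Runner maintains the following invariant:

> When Runner arrives at a control vertex, its zone and its continuations are empty.

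If the zone is still empty after Saboteur's move, Runner *escapes* along the alarm edge. At a fork, Saboteur's next move affects at most one of the two branches, and Runner takes the other. At a cell, it affects at most one exit, and Runner takes the other. So he reaches a hub without paying.

At a hub, Runner selects a name $a$ by Lemma 4. He crosses the empty edge to $\mathit{init}(a,1)$ and starts simulating the sweep game from its initial position.

If instead Saboteur has added his unit to the zone, the continuations are still empty, and Runner continues the simulation. Let $(q,w)$ be the current position.

- At $\mathit{start}(a,q)$, the zone holds one unit. He claims a bit $\alpha$ such that both exits of $X(a,1-\alpha)$ are empty, and treats $\alpha$ as Prover's choice.
- At $\mathit{pick}$, he plays Disprover's answer $\beta$ and selects a successor $a'$ by Lemma 4.
- At $\mathit{read}(a,a',i,p)$, he chooses $b=w_i$.

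Saboteur makes at most $\ell$ moves between selections, so Lemma 4 applies. Since Runner follows Disprover's strategy, he never reaches $\mathit{start}(a,q)$ with $q\in F$.

It remains to check the invariant at a control vertex $v$. Let $e$ be a continuation of $v$ or an edge of its zone. The owner of $e$ is a name in the index of $v$, and $e$ was empty when that name was last selected. Runner has not escaped since then. So every unit added since then went into the zone of a control vertex visited before $v$.

Zones contain no continuations. Moreover, the zones of the vertices concerned can overlap only in the exits of a shared cell. There are three cases.

- A signal cell is shared by $\mathit{start}$ and $\mathit{claim}$. This case is settled by the choice of $\alpha$.
- At an $\mathit{init}$ or $\mathit{write}$ vertex, the tape cell is used for the first time since its name was selected, because consecutive names differ.
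- At a check, the cell is $C(a,i,c)$ with $c\ne w_i$. Among the cells $C(a,i,\cdot)$, the only ones used since $a$ was selected are $C(a,i,w_i)$ and those of the preceding checks.

Hence $e$ is empty. ∎

*Proof of Theorem 1.* Compose Lemma 3 with the construction, and let $B=N+3\le d$. For fixed $\varepsilon$ this takes polynomial time, and $B\le m^\varepsilon$ by (1). In the positive case, Lemma 5 gives value at least $1$ for $\mathsf{Sup}$ and $\mathsf{LimSup}$, at least $1/R$ for $\mathsf{Avg}$, and at least $\lambda^R$ for $\mathsf{DS}_\lambda$. In the negative case, Lemma 6 and (1) give value $0$ against budget $\lfloor m^{1-\varepsilon}\rfloor$. ∎

*Proof of Corollary 2.* An approximation of $B^*$ within $m^{1-\varepsilon}$ distinguishes the cases of Theorem 1 for $\varepsilon/2$. By the time hierarchy theorem, some language in EXPTIME is not in $\mathrm{DTIME}(2^n)$. Its reduction has $m\le n^{O(1)}$, which gives item 1 for small $c$.

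For item 2, let $k=\lfloor(B-3)/c_0\rfloor$, and take a language in $\mathrm{DTIME}(n^k)\setminus\mathrm{DTIME}(n^{k-1})$. Lemma 3 gives $N+3\le B$ and $d=O(n^4)$, so $m=O(n^{4(r+2)})$. An algorithm running in time $O(m^{cB})$ would decide the language in time $n^{O(r(1+cB))}$, with an absolute constant in the exponent. For small $c$ and large $B$, this is $O(n^{k-1})$, a contradiction. ∎

## 4 Approximating the value

Hardness at threshold $0$ does not exclude an algorithm that finds the value up to a few units. We now exclude much coarser approximations.

**Theorem 7.** *There is an absolute constant $\eta>0$ such that for every $0<\varepsilon\le1/2$ there is $\zeta>0$ with the following property. Let $f$ be $\mathsf{Sup}$ or $\mathsf{LimSup}$. Given an arena $A$, a budget $B\le m^\varepsilon$ and an integer $K\ge m^\zeta$, it is EXPTIME-hard to distinguish*
$$\mathrm{Val}_f(A,B)\ge K\qquad\text{from}\qquad\mathrm{Val}_f(A,\lfloor m^{1-\varepsilon}\rfloor)\le(1-\eta)K .$$

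For large $K$ we have $(1+\eta/2)(1-\eta)K+\sqrt K<K$. The time hierarchy theorem therefore gives the following.

**Corollary 8.** *There is $c>0$ such that, for $\mathsf{Sup}$ and $\mathsf{LimSup}$, no deterministic polynomial-time algorithm always outputs a number between $\mathrm{Val}_f(A,B)$ and $(1+c)\mathrm{Val}_f(A,B)+m^c$.*

The reduction of Section 3 fails if Saboteur gains a single move. Here he gains many. If he aims only at cost $(1-\eta)K$, he can answer every threat a little more weakly and spend a constant fraction of his time forging the tape. We therefore make every significant lie of Runner give away a larger constant fraction of the time. We must also stop Saboteur from accumulating his savings over the exponentially long simulation.

**Robust verification.** We use two published results.

- *Good codes* [14]. There is $\gamma\in(0,1]$ such that, for every $n$, one can construct in polynomial time an injective linear map $\{0,1\}^n\to\{0,1\}^L$ whose distinct values differ in at least $\gamma L$ coordinates.
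- *PCPs of proximity, or assignment testers* [3, 9]. There are $\rho\in(0,1]$ and a polynomial-time algorithm that turns a Boolean circuit with $k$ inputs into a CNF formula, with at most three literals per clause, over these inputs and auxiliary variables. Every accepted input extends to a satisfying assignment. For $0<t\le1$, every assignment violating less than a fraction $\rho t$ of the clauses differs from some accepted input in fewer than $tk$ inputs.

Fix a sweep game. Write its positions in binary and encode them with a good code, obtaining words $\mathrm{Enc}(x)\in\{0,1\}^L$. Let $\mathrm{Dec}(u)$ be a position whose encoding is nearest to $u$.

A polynomial-size circuit recognises the triples $(\mathrm{Enc}(x),\alpha^L,\mathrm{Enc}(x'))$ in which $x$ is not final and $x'$ follows $x$ for Prover's bit $\alpha$ and some bit of Disprover. Let $\psi$ be the resulting formula. Call its three input blocks $u,e,u'$, and let $M$ be its number of clauses. By repeating clauses, adding clauses $z\vee\neg z$ and halving $\rho$, we may assume that every variable occurs in $\psi$.

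Put $\sigma=\lceil\rho\gamma M/6\rceil\le M$. An assignment violating fewer than $\sigma$ clauses is at distance less than $\gamma L/2$ from an accepted triple. By unique decoding:

> $(\star)$ If an assignment with $e=\alpha^L$ violates fewer than $\sigma$ clauses, then $\mathrm{Dec}(u)$ is not final, and $\mathrm{Dec}(u')$ follows $\mathrm{Dec}(u)$ for Prover's bit $\alpha$.

An *occurrence* is a clause together with one of its literals. It is *old* if its variable is in $u$, and *new* otherwise.

**The arena.** Define $\eta$ by $1/\eta=\lceil4500/(\rho\gamma)\rceil$. Let $K$ be the least multiple of $1/\eta$ that is at least $15M$ and at least a large constant $K_0(\varepsilon)\ge100$.

There is now a single hub, which is the initial vertex. A *cell* has a single exit, to the hub, and the load of a cell means the load of its exit. Each name $a$ has a *wall*, made of $\sigma$ disjoint edges. For each bit $b$, it also has the following cells:

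- $X(a,j,b)$, for $1\le j\le\sigma$;
- $C(a,o,b)$, for each new occurrence $o$;
- $C(a,o,b,\kappa)$, for each old occurrence $o$ and each *copy* $\kappa\in\{1,2,3,4\}$.

A *corridor* consists of $K$ layers of $W$ vertices, with all edges from each layer to the next. The width $W$ is fixed below. Saboteur makes $K$ moves while Runner is in a corridor. There are two kinds of *steps*.

- A *touch* of a cell is a corridor in which every vertex of the last layer has an edge to that cell.
- A *signal* on two cells is a corridor whose last layer has all edges to the first layer of a *side corridor*. The vertices of the last layer of the side corridor have edges to the two cells and nowhere else.

Steps are chained by putting all edges from the last layer of a step to the first layer of each possible next step. Leaving a step for its cell or its side corridor is called *escaping*.

For each name $a$ and each successor $a'$, the *phase* $(a,a')$ is an acyclic arrangement of steps in which Runner does the following.

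1. On entering, he chooses a copy $\kappa$. For $j=1,\dots,\sigma$, he goes through a signal on $X(a',j,0)$ and $X(a',j,1)$.
2. He chooses a bit $\alpha$. For $j=1,\dots,\sigma$, he touches $X(a',j,1-\alpha)$.
3. For each variable $z$ outside $u$, he chooses a value $b$, which must be $\alpha$ if $z$ is in $e$. He touches $C(a',o,b)$ for every occurrence $o$ of $z$. If $z=u'_i$, he also touches $C(a',o,b,\kappa')$ for every occurrence $o$ of $u_i$ and all four copies $\kappa'$.
4. For each clause, he chooses an occurrence $o$ in it. Let $b$ be the value that falsifies its literal. He touches $C(a',o,b)$ if $o$ is new, and $C(a,o,b,\kappa)$ if $o$ is old.

Every route through a phase has the same number $T$ of steps, and $T\le2\sigma+12M+M\le15M$. Hence
$$T\le K\qquad\text{and}\qquad\eta T\le\sigma/50 .$$
Only $\kappa$, $\alpha$ and the current choice need to be remembered, so a phase has $O(T)$ steps in all.

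The *initial phase* of $a'$ has no choices. It touches $C(a',o,b,\kappa')$ for all old $o$ and all $\kappa'$, where $b$ is the value of the variable of $o$ in the encoding of the initial position.

We connect these pieces as follows. The hub has all edges to the first layer of every initial phase. The heads of the wall edges of $a$ have all edges to the first layers of every phase $(a,a')$. The last layers of phase $(a,a')$, and of the initial phase of $a'$, have all edges to the tails of the wall edges of $a'$.

The name $a'$ owns its wall and the exits of its cells. It also owns every edge with an endpoint in a corridor of a phase that leads to its wall.

Set $W=(T+1)K+3$. The arena has at most $Pd^{r+1}$ edges, for some $P=O(K^6)$. Let $d=\max\{P,\,16W,\,16\cdot4^r\}$, so that again $d^r\le m\le d^{r+2}$.

**Lemma 9.** *If the sweep game is positive, Saboteur with budget $3TK$ can force infinitely many payments of at least $K$.*

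*Proof.* When his reserve is exhausted, Saboteur reuses his oldest unit. So a unit added during a phase stays in place until the end of the next phase.

Each phase $(a,a')$ defines an assignment of $\psi$. The block $u$ is the word chosen as $u'$ in the previous phase, or the encoding of the initial position if that phase was initial. The other variables take the values chosen in part 3. Let $\alpha^*$ be Prover's choice at $\mathrm{Dec}(u)$, or $0$ if this position is final.

Call a touch *free* if it is in part 2 and $\alpha\ne\alpha^*$, or if it is in part 4 and the chosen literal is false. Saboteur plays as follows.

- During the $j$-th signal, he adds $K$ units to $X(a',j,\alpha^*)$. If Runner enters the side corridor, he adds $K$ units to the other cell.
- During a touch that is not free, he adds $K$ units to its cell.
- During a free touch, he adds $K$ units to a wall edge of $a'$ not yet served in this phase, if there is one.

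The cell of a free touch has already received $K$ units, in this phase or the previous one. Hence every escape costs at least $K$. So does crossing the wall after $\sigma$ free touches.

Suppose Runner completes a non-initial phase and crosses its wall without paying $K$. Then $\alpha=\alpha^*$, and fewer than $\sigma$ clauses are violated. By $(\star)$, $\mathrm{Dec}(u)$ is not final, and $\mathrm{Dec}(u')$ follows it in accordance with Prover's strategy. Prover wins from every position, so this can happen only boundedly many times in a row. ∎

**Lemma 10.** *If the sweep game is negative, Runner can keep every payment at most $\theta=(1-\eta)K$ against budget $d^{r-1}$.*

*Proof.* Runner selects names by Lemma 4, at the hub and after each wall. Saboteur makes at most $(T+1)K+2=W-1$ moves between selections, so the lemma applies.

Whenever Runner enters a layer, he chooses a vertex whose outgoing edges are all empty. One exists, because these edges were empty at the last selection and fewer than $W$ units have been added since. So every edge he crosses, other than an exit or a wall edge, costs at most $1$.

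*Escapes.* At the last layer of a touch, after Saboteur's move, Runner escapes if the cell has load at most $\theta-1$. He then pays at most $\theta$.

At the last layer of a signal, he escapes if the two cells have total load at most $2\theta-K-2$. At the end of the side corridor one of them has load at most $\theta-1$, so again he pays at most $\theta$.

After an escape, he restarts the simulation from the hub.

*Choices.* At the start of a phase $(a,a')$, the word $u$ written in the previous phase is $\mathrm{Enc}(x)$, for a position $x$ from which Disprover wins. For an old occurrence $o$, let $b_o$ be the value of its variable in $u$. The *stock* of copy $\kappa$ is the total load, at this moment, of the cells $C(a,o,1-b_o,\kappa)$. Runner chooses as follows.

- In part 1, he chooses a copy of least stock. Call this stock $S$.
- In part 2, he chooses $\alpha$ so that, since the start of the phase, the cells $X(a',j,\alpha)$ have together received at least as many units as the cells $X(a',j,1-\alpha)$.
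- In part 3, he lets $x'$ be the position reached by Disprover's answer to $\alpha$. He extends $(\mathrm{Enc}(x),\alpha^L,\mathrm{Enc}(x'))$ to a satisfying assignment.
- In part 4, he chooses a true literal in every clause.

*Accounting.* Consider a non-initial phase without escape. Since $a'\ne a$ and the chosen literals are true, its $T-\sigma$ touches concern distinct cells. Each of these had load at least $\theta$ at the end of its touch. At the start of the phase their total load was at most $S$. So they received at least $(T-\sigma)\theta-S$ units during the phase.

Each pair of signal cells had total load at least $2\theta-K-1$ at the end of its signal. By the choice of $\alpha$, the cells $X(a',j,\alpha)$, which are not touched, received at least $\sigma(2\theta-K-1)/2$ units.

Saboteur makes $TK+2$ moves between this selection and the next. Let $D$ be the number of units he adds in that time to all other edges. Then
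$$D\le TK+2-T\theta+\frac{\sigma(K+1)}2+S\le\frac{\sigma K}{50}+\frac{\sigma K}{2}+\frac{5\sigma}{2}+S\le0.55\,\sigma K+S .$$
For an initial phase, the same count gives $D\le\eta TK+2$, so this bound holds with $S=0$.

The wall of $a'$ and the cells that make up the four stocks of the next phase were empty when $a'$ was selected. Every unit added to them is counted in $D$. So the next phase has $S\le D/4$.

If $S\le\sigma K/5$, then $D\le3\sigma K/4$, and the next stock is at most $3\sigma K/16\le\sigma K/5$. By induction, $D\le3\sigma K/4$ in every phase. Hence some wall edge has load at most $3K/4$ when Runner has to choose one. He crosses it for at most $3K/4+1\le\theta$. ∎

*Proof of Theorem 7.* Compose Lemma 3 with the construction, and let $B=3TK\le d$. The reduction takes polynomial time for fixed $\varepsilon$. By (1), $B\le m^\varepsilon$ and $m^{1-\varepsilon}\le d^{r-1}$. For $K_0$ large enough, $d\le K^7$, so $K\ge m^\zeta$ with $\zeta=1/(7(r+2))$. Lemmas 9 and 10 give the two cases, for both cost functions. ∎

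## 5 Static sabotage and the average cost

In the *static* game of [6], Saboteur chooses one distribution and never changes it. For $\mathsf{Avg}$, its threshold problem is coNP-complete. We show that a fractional relaxation of the static game approximates the dynamic one.

Let $H$ be a strongly connected component that contains a cycle. Let $\nu(H)$ be the maximum, over probability vectors $x$ on the edges of $H$, of the least mean $x$-weight of a cycle of $H$. Let $\nu(A)$ be the minimum of $\nu(H)$ over such components reachable from $v_I$.

**Theorem 11.** *The number $\nu(A)$ is computable in polynomial time, and for every budget $B\ge1$,*
$$\nu(A)\,B-1\;\le\;\mathrm{Val}_{\mathsf{Avg}}(A,B)\;\le\;\nu(A)\,B+2\sqrt B .$$

*Proof.* All cycles of $H$ have mean $x$-weight at least $t$ exactly when there are numbers $\pi(v)$ with $\pi(v)\le\pi(u)+x(u,v)-t$ on every edge $(u,v)$ of $H$. So $\nu(H)$ is the optimum of a linear program of polynomial size.

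For the lower bound, let $x_H$ be an optimal vector for $H$. While Runner is in $H$, Saboteur moves units until every edge $e$ of $H$ has load at least $\lfloor Bx_H(e)\rfloor$. Runner eventually stays in one component $H$. There, every cycle eventually has mean load at least $\nu(H)B-1\ge\nu(A)B-1$.

For the upper bound, Runner goes to a component $H$ with $\nu(H)=\nu(A)$. He then plays in blocks of $\ell=\lceil2\sqrt B\rceil$ rounds. Let $\delta$ be the distribution at the start of a block. Some simple cycle of $H$ has mean $\delta$-load at most $\nu(A)B$. Runner follows a shortest path to this cycle and then goes around it, stopping when the block ends.

Measured by $\delta$, the path costs at most $B$, because it repeats no edge. So does the last, incomplete turn. The complete turns cost at most $\nu(A)B\ell$ in total.

After $j$ moves of Saboteur, no load has increased by more than $j$. Hence the actual average over the block is at most
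$$\nu(A)B+\frac{2B}{\ell}+\frac{\ell-1}2\le\nu(A)B+2\sqrt B .\qquad∎$$

The error does not depend on the arena. The uniform vector shows that $\nu(A)\ge1/m$. So, for $0<\varepsilon\le1$, Theorem 11 gives a polynomial-time $(1+\varepsilon)$-approximation whenever $B\ge(6m/\varepsilon)^2$.

## 6 Conclusion

The EXPTIME-hardness of quantitative sabotage games does not come from asking for exact answers. It survives an almost maximal gap in the budget, for all four cost functions proved hard in [6]. For $\mathsf{Sup}$ and $\mathsf{LimSup}$, it survives a constant-factor gap in a polynomially large value at the same time. The average cost is better behaved, since a linear program describes it up to $O(\sqrt B)$.

Two gaps remain. The constant $\eta$ in Theorem 7 is small, and we do not know whether the theorem holds for every constant factor. Our method keeps Saboteur busy, so it seems unable to handle a Saboteur who aims at half the cost and has half of his time to spare. For the average cost, we do not know whether an additive error of $o(\sqrt B)$ can be achieved in polynomial time.

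## A From alternating machines to sweep games: proof of Lemma 3

Let the language be decidable in deterministic time $t(n)$, where $t(n)$ is $n^k$ or $2^{n^k}$. By [7], it is accepted by an alternating machine with a read-only input and a binary work tape of length $s=O(\log t(n))$. For large $n$, the implied constant can be taken absolute. Indeed, the work tape only holds a fixed number of counters describing a time and a place in a one-tape computation of length $O(t(n)^2)$. The symbols of that computation are kept in the finite control.

We may assume that every configuration has two successors, numbered $0$ and $1$, that halting configurations loop, and that the heads cannot leave their tapes. The input is accepted exactly when the existential player can force an accepting state.

Cut the work tape into $N$ blocks of $\lceil\log_2n\rceil$ bits. These blocks are the letters of $\Sigma$, and $\sqcup$ is the zero block. A state of the sweep game stores:

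- the machine state, the two head positions and the scanned work bit;
- a pending write, consisting of a position and a bit;
- a mode, which is *step*, *keep* or *wipe*.

A state is in $F$ if its machine state is accepting. The state $q_0$ has mode *wipe* and describes the initial configuration.

If the mode is *keep* or *wipe*, then $\tau_0$ switches to *step* and applies a transition of the machine. It uses $\alpha$ in existential states and $\beta$ in universal ones. The sweep $\tau_1,\dots,\tau_N$ performs the pending write and fetches the newly scanned bit, writing first if both lie in the same block.

If the mode is *step*, then $\tau_0$ switches to *keep* when $\alpha=0$, and the sweep changes nothing. When $\alpha=1$, it switches to $q_0$, and the sweep blanks the tape.

From any position, Prover can thus reach a final position or the initial position within two turns. If the machine accepts, he then follows its existential strategy, so the game is positive. If it rejects, Disprover follows its universal strategy and starts again after every wipe, so the game is negative.

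Finally, $|\Sigma|\le2n$, $|Q|=O(ns^2)$ and $N=\lceil s/\lceil\log_2n\rceil\rceil$. The tables can be written in time polynomial in their size. For $t(n)=n^k$ we have $s=O(k\log n)$, which gives the stated bounds. ∎
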